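\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\Mangc}{\mathbf{Man^{gc}}}
\newcommand{\Mangcin}{\mathbf{Man^{gc}_{in}}}
\newcommand{\cMangc}{\mathbf{\check{M}an^{gc}}}
\newcommand{\cMangcin}{\mathbf{\check{M}an^{gc}_{in}}}
\newcommand{\cManc}{\mathbf{\check{M}an^{c}}}
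\newcommand{\cMancin}{\mathbf{\check{M}an^{c}_{in}}}

\begin{document}
\title{Necessary and sufficient conditions for fibre products of manifolds with generalized corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce introduced the category $\Mangc$ of manifolds with generalized corners, and stated sufficient conditions for two interior maps to have a fibre product. We give conditions which are necessary and sufficient, and allow maps which are not interior.

For smooth maps meeting cleanly, we show that the fibre product exists if and only if a condition on toric monoids holds at each point. Part of this condition concerns torsion, and does not follow from Joyce's `c-transversality'. We give c-transverse maps with no fibre product in $\Mangc$, and find the exact correction to his theorem.

With no hypothesis on the maps, we determine when a fibre product exists stably under deformation. The transversality condition which appears is generic, whereas b-transversality is not. We also classify the maps which have a fibre product with every interior map, and with every smooth map.
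\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

{\it Manifolds with generalized corners}, or {\it g-corners}, were defined by Joyce \cite{Joyc2}, building on Kottke and Melrose \cite{KoMe}. Their charts are open in $X_P\times\R^m$, where $X_P$ is the nonnegative part of the affine toric variety of a toric monoid $P$. They form a category $\Mangc$ with smooth maps as morphisms, and a subcategory $\Mangcin$ with interior maps as morphisms. A principal reason for using them is that they have more fibre products than manifolds with ordinary corners.

Let $g:X\to Z$ and $h:Y\to Z$ be interior. Joyce proves that $X\times_ZY$ exists in $\Mangcin$ if $g,h$ are {\it b-transverse} \cite[Th.~4.27]{Joyc2}, and states that it exists in $\Mangc$ if they are {\it c-transverse} \cite[Th.~4.28]{Joyc2}. These results are taken up by Francis-Staite and Joyce \cite[\S6.7]{FrJo}. In \cite[Rem.~4.35]{Joyc2} he asks for conditions covering maps which are not interior. We shall answer this with a necessary and sufficient condition. The answer includes an obstruction which is present even for c-transverse maps.

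\begin{ex}
\label{ex1}
Let $X=Z=[0,\infty)$ and $Y=[0,\infty)^2$, and put
\[
g(x)=x^2,\qquad h(y_1,y_2)=y_1y_2^2.
\]
Then $g$ is a b-fibration and $h$ is interior, so they are c-transverse (see Lemma \ref{cones}). The set $E=\{x^2=y_1y_2^2\}$ is a piece of the Whitney umbrella. The fibre product in $\Mangcin$ is $[0,\infty)^2$, mapped homeomorphically to $E$ by $(u_1,u_2)\mapsto(u_1u_2,u_1^2,u_2)$. But the smooth arc $t\mapsto(0,t,0)$ in $E$ lifts to $(\sqrt t,0)$, which is not smooth.

In fact {\it no fibre product exists in} $\Mangc$. Suppose $W$ is one, and let $w\in W$ be the unique point over the origin. The arc $(t^2,t^2,t)$ lifts to $W$, so $x,y_1,y_2$ have nonzero germs at $w$. Each is therefore a monomial times a positive function. Since the monoid of $W$ at $w$ is saturated, $y_1=(x/y_2)^2$ is the square of a smooth germ. Pulling back by the lift of $(0,t,0)$, we find that $t$ is the square of a smooth function on $[0,\epsilon)$, which is false.
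\end{ex}

So \cite[Th.~4.28 \& Cor.~4.30]{Joyc2} do not hold as stated. The step which fails is \cite[Cor.~4.11]{Joyc2}, on factoring maps through embeddings, when the map to be factored is not interior. The statement of \cite[Th.~4.27]{Joyc2} is unaffected. Our proofs use no result from \cite[\S4.2--\S4.3]{Joyc2}. We prove:
\begin{itemize}
\item[(A)] For smooth $g,h$ meeting {\it cleanly}, a fibre product exists if and only if every point of $\{g=h\}$ is {\it regular}, an explicit condition on monoids (Theorem \ref{main}). This covers all pairs considered in \cite[Rem.~4.35]{Joyc2}, and all monomial maps. Corollary \ref{ctrans} gives the exact form of \cite[Th.~4.28]{Joyc2}, and Corollary \ref{ordinary} treats ordinary corners.
\item[(B)] For arbitrary interior $g,h$, the fibre product in $\Mangcin$ exists stably under deformation if and only if a condition weaker than b-transversality holds. There is a corresponding criterion in $\Mangc$ for arbitrary smooth $g,h$ (Theorem \ref{stable}). This weaker transversality is generic (Theorem \ref{generic}).
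\item[(C)] A smooth map has a fibre product with every smooth map if and only if it is locally a projection. We also classify the maps having a fibre product with every interior map, in each of the two categories (Theorem \ref{all}).
\end{itemize}

We do not classify fibre products which are neither clean nor stable. No test on monoids and Taylor series can do so, even in the category $\Man$ of manifolds without boundary, because every closed subset of $\R^m$ is the zero set of a function vanishing there to infinite order. Such fibre products can also be singular as subsets: by Joris \cite{Jori}, the cusp $\{x^3=y^2\}$ is a fibre product in $\Man$. See \cite{KMW} for more on this.

The closest earlier work is \cite{Joyc2,KoMe}. Kottke and Melrose \cite[Prop.~11.3]{KoMe} decompose a b-transverse set-theoretic fibre product of manifolds with corners into binomial varieties, and our `branches' are the germs of these. The change of coordinates in Proposition \ref{normal} adapts \cite[\S9]{KoMe} and \cite[\S5.2]{Joyc2}. Studying fibre products through their corners is the approach proposed in \cite[Rem.~4.35]{Joyc2}, and used for $C^\infty$-schemes in \cite[\S6]{FrJo}. Other sufficient conditions for ordinary corners appear in \cite{Joyc1,KaSo,KoRo}. For (C), Cruttwell and Lanfranchi \cite{CrLa} characterize submersions in $\Man$ by the existence of pullbacks preserved by the tangent functor. We assume no such preservation.

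Section \ref{s2} fixes notation. The results are stated in \S\ref{s3} and proved in \S\ref{s4}.

\section{Background on manifolds with g-corners}
\label{s2}

\subsection{Charts and smooth maps}

This material is from \cite[\S3]{Joyc2}; see also \cite[\S2]{Kott}.

\begin{dfn}
A {\it toric monoid} $P$ is the set of points of a lattice $P^\gp$ in a pointed rational polyhedral cone of full dimension. It is {\it saturated}: if $q\in P^\gp$ and $kq\in P$ with $k\geq1$, then $q\in P$. Write $P^\vee=\Hom(P,\N)$ and $V_P=\Hom(P^\gp,\R)$. The {\it faces} of $P$ are the submonoids $F=\rho^{-1}(0)$ for $\rho\in P^\vee$, and each $F^\gp$ is a direct summand of $P^\gp$. We call $\rho$ {\it positive} if $\rho^{-1}(0)=\{0\}$.

Let $X_P$ be the space of monoid morphisms $u:P\to([0,\infty),\cdot)$, with monomials $\lambda_q(u)=u(q)$. Its {\it vertex} $o$ has $o(q)=0$ for $q\neq0$. Its {\it interior} $X_P^\circ$ consists of the nowhere zero $u$, and $\log:X_P^\circ\to V_P$ is a diffeomorphism. Extension by zero embeds $X_F$ in $X_P$ for each face $F$, and $X_P=\coprod_FX_F^\circ$. The group $V_P$ acts on $X_P$ by $(\xi\cdot u)(q)=e^{\xi(q)}u(q)$. For positive $\rho$ we write $t^\rho$ for the arc $q\mapsto t^{\rho(q)}$, $t\geq0$, which starts at $o$.
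\end{dfn}

Each point $p$ of a manifold with g-corners $M$ has a chart identifying it with $(o,0)\in X_P\times\R^m$. We write the coordinates as $(u,v)$. The toric monoid $P$ is the monoid of germs of positive smooth multiples of monomials, modulo positive germs, and we call it {\it the monoid of $M$ at $p$}. The corners are {\it ordinary} if it is always free. The {\it local corners} at $p$ are $M_F=X_F\times\R^m$, for the faces $F$ of $P$. The pairs $(p,F)$ form the manifold with g-corners $C(M)$, of mixed dimension.

A real function is smooth if it is locally a smooth function of $v$ and finitely many $\lambda_q$. A map $a$ to $X_S\times\R^n$ is {\it smooth} if its $\R^n$ component is smooth and each $\lambda_s\circ a$ is locally either zero or a positive smooth multiple of a monomial. It is {\it interior} if zero does not occur. We use the following consequences of the definitions.
\begin{itemize}
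\item[(F1)] A smooth germ $\phi:(T,\tau)\to(M,p)$ is an interior germ into exactly one local corner $M_F$, namely for $F=\{q:\lambda_q\circ\phi\not\equiv0\}$. Thus $C$ is right adjoint to the inclusion of the category of interior maps, as observed in \cite{FrJo}.
\item[(F2)] An interior germ $a:X_P\times\R^m\to X_S\times\R^n$ sending $(o,0)$ to $(o,0)$ has the form
\[
a(u,v)=\bigl(A(u,v)\cdot(u\circ\alpha),\,A'(u,v)\bigr)
\]
for a unique morphism $\alpha:S\to P$ with $\alpha^{-1}(0)=\{0\}$, and unique smooth $A,A'$ with values in $V_S,\R^n$. The b-tangent bundles have fibres $V_P\oplus\R^m$ and $V_S\oplus\R^n$, and the b-derivative at $p=(o,0)$ is
\[
{}^bT_pa(\xi,\eta)=\bigl(\xi\circ\alpha+\partial_vA(\eta),\,\partial_vA'(\eta)\bigr).
\]
\item[(F3)] The point $(o,0)$ has arbitrarily small neighbourhoods with connected interior, as they may be chosen convex in $(\log u,v)$.
\end{itemize}
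In (F2), composition with $\alpha$ gives maps $\tilde M_pa:P^\vee\to S^\vee$ and ${}^b\tilde N_pa:V_P\to V_S$. An interior map $a$ is a {\it b-submersion} if all ${}^bT_pa$ are surjective, and a {\it b-fibration} if all ${}^b\tilde N_pa$ are surjective too.

\subsection{Fibre products}
\label{s22}

Write $\cMangc,\cMangcin$ for the versions of $\Mangc,\Mangcin$ in which components may have different dimensions, and $\cManc,\cMancin$ for their full subcategories with ordinary corners. A fibre product exists in $\Mangc$ exactly when it exists in $\cMangc$ and has constant dimension, and likewise for the others. So we mostly use the larger categories.

From now on $g:X\to Z$ and $h:Y\to Z$ are smooth maps in $\Mangc$. Put
\[
M=X\times Y,\qquad a=g\circ\pi_X,\qquad b=h\circ\pi_Y,\qquad E=\{p\in M:a(p)=b(p)\}.
\]
A fibre product is a morphism $j:W\to M$ with image in $E$, through which every morphism $T\to M$ with image in $E$ lifts uniquely. Replacing $M$ by an open subset $O$ defines a {\it fibre product over} $O$. These restrict to smaller open sets, so germs may be lifted as well as maps.

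Conversely, let $W=E$, or let $W$ be the closure of $E\cap M^\circ$ if we work with interior maps. Every morphism with image in $E$ then has image in $W$. Suppose that each point of $W$ has an open neighbourhood $O$ over which there is a fibre product mapping homeomorphically to $W\cap O$. These agree on overlaps by uniqueness, and make the subspace $W$ into a fibre product. We call this {\it gluing}.

\section{Existence of fibre products}
\label{s3}

\subsection{Branches, cleanness and transversality}

\begin{dfn}
Let $p\in E$, and take charts $X_P\times\R^m$ on $M$ at $p$ and $X_S\times\R^n$ on $Z$ at $a(p)$. Define $\alpha:S\to P\cup\{\infty\}$ by $\alpha(s)=q$ if $\lambda_s\circ a$ is a positive smooth multiple of $\lambda_q$ near $p$, and $\alpha(s)=\infty$ if it is zero. Define $\beta$ from $b$ in the same way.

For a face $F$ of $P$ put $E_F=E\cap M_F^\circ$. Call $F$ {\it balanced} if $\alpha^{-1}(F)=\beta^{-1}(F)$. Otherwise $E_F$ is empty near $p$. If $F$ is balanced, write $S_F=\alpha^{-1}(F)$. Then $a,b$ restrict to interior germs $M_F\to Z_{S_F}$, and we define
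\begin{gather*}
\delta_F=\alpha-\beta:S_F^\gp\longrightarrow F^\gp,\\
D_F={}^bT_p(a|_{M_F})-{}^bT_p(b|_{M_F}):V_F\oplus\R^m\longrightarrow V_{S_F}\oplus\R^n,
\end{gather*}
and $d_F=\dim\Ker D_F$. Let $\Lambda_F$ be the saturation of the image of $\delta_F$ in $F^\gp$. Let $Q_F$ be the saturation of the image of $F$ in the lattice $F^\gp/\Lambda_F$. (The saturation of a submonoid consists of the elements having a positive multiple in it.)
\end{dfn}

\begin{dfn}
A face $F$ is a {\it branch} at $p$ if $p$ lies in the closure of $E_F$. It is {\it active} if it is balanced and:
\begin{itemize}
\item[(A1)] some positive $\rho\in F^\vee$ has $\rho\circ\delta_F=0$;
\item[(A2)] for each $s\in\Ker\delta_F$, the function $(\lambda_s\circ a)/(\lambda_s\circ b)$ on $M_F^\circ$, which extends smoothly over $p$, has value $1$ at $p$.
\end{itemize}
We call $F$ {\it clean} if either it is not a branch, or $E_F$ is, near $p$, a submanifold of $M_F^\circ$ of dimension $d_F$. We call $F$ {\it $\ell$-transverse} if either it is not active, or $D_F$ is surjective. The pair $g,h$ is {\it clean}, or {\it $\ell$-transverse}, if every face at every $p\in E$ is so.
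\end{dfn}

An active face is one on which $a=b$ can be solved to leading order, and `$\ell$' stands for `leading'. For manifolds without boundary we recover the usual clean and transverse intersections. Proposition \ref{normal} will show that $\ell$-transverse faces are clean, and are branches exactly when they are active. Monomial maps are always clean, since on each stratum the equations are linear in logarithmic coordinates.

In this notation \cite[Def.~4.24]{Joyc2} reads as follows. Interior $g,h$ are {\it b-transverse} if $D_P$ is surjective at every $p\in E$. They are {\it c-transverse} if also, at every $p\in E$, the map $\delta_P$ is injective and $P$ satisfies (A1). By (F2), surjectivity of $D_P$ implies that of each $D_F$. Surjectivity of all $D_F$ is b-transversality of $C(g),C(h)$, the hypothesis suggested in \cite[Rem.~4.35]{Joyc2}. So
\[
g,h\text{ b-transverse}\Rightarrow C(g),C(h)\text{ b-transverse}\Rightarrow g,h\ \ell\text{-transverse}\Rightarrow g,h\text{ clean}.
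\]

\begin{ex}
\label{ex2}
Let $X=Y=[0,\infty)$, $Z=[0,\infty)^2$, $g(x)=(x,x)$ and $h(y)=(y,cy)$ with $c>0$. These are not b-transverse at the origin, and deforming them does not change this. For $c\ne1$ the face $P$ fails (A2), and $g,h$ are $\ell$-transverse. For $c=1$ they are clean but not $\ell$-transverse.
\end{ex}

\subsection{Clean fibre products}

Our first theorem extends \cite[Th.~4.27]{Joyc2}.

\begin{thm}
\label{interior}
For interior $g,h$ the following are equivalent:
\begin{itemize}
\item[\bf(i)] The face $P$ is clean at every $p\in E$.
\item[\bf(ii)] A fibre product $j:W\to M$ exists in $\cMangcin$, the map $j$ is a closed topological embedding, and each ${}^bT_wj$ is an isomorphism onto $\Ker D_P$.
\end{itemize}
In this case $W$ is the closure of $E\cap M^\circ$, and its monoid at $p$ is $Q_P$.
\end{thm}

\begin{dfn}
\label{regular}
A point $p\in E$ is {\it regular} if there is a branch $L$ at $p$ such that every branch $F$ at $p$ satisfies:
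\begin{itemize}
\item[(R1)] $F=\rho^{-1}(0)\subseteq L$ for some $\rho\in L^\vee$ vanishing on $\Lambda_L$;
\item[(R2)] $L^\gp/(F^\gp+\Lambda_L)$ is a free abelian group of rank $d_L-d_F$.
\end{itemize}
Then $L$ is the largest branch, so it is unique.
\end{dfn}

The following is our main result. The maps need not be interior.

\begin{thm}
\label{main}
Let $g,h$ be clean smooth maps. Then a fibre product $W=X\times_{g,Z,h}Y$ exists in $\cMangc$ if and only if every point of $E$ is regular.

In this case $W$ is $E$ with the subspace topology. At $p$ it has dimension $d_L$ and monoid $Q_L$. Also $C(W)=C(X)\times_{C(Z)}C(Y)$ in $\cMangcin$.
\end{thm}

\begin{rem}
For $\ell$-transverse $g,h$ the branches are the active faces, and for these
\begin{equation}
d_F=\rank F-\rank S_F+m-n.
\label{dim}
\end{equation}
Regularity is then a finite test on $\alpha,\beta$, once we know which faces satisfy (A2). It is purely discrete if all the $\delta_F$ are injective.

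In general (A2) cannot be ignored. Take $g(x_1,x_2)=(x_1,x_1e^{x_2})$ on $[0,\infty)\times\R$ and $h(y)=(y,y)$ on $[0,\infty)$, as in \cite[Ex.~4.32]{Joyc2}. All the points $(0,x_2,0)$ have the same $\alpha,\beta$, but only those with $x_2\neq0$ are regular.
\end{rem}

Now let $g,h$ be interior. For $p=(x,y)\in E$, let $\Gamma_p$ be the cokernel of
\[
(\tilde M_xg)^\gp-(\tilde M_yh)^\gp:\Hom(P^\gp,\Z)\longrightarrow\Hom(S^\gp,\Z).
\]
It is finite if $g,h$ are c-transverse. If $F$ is a branch at $p$, then at points $p'\in E_F$ near $p$ the monoids of $M$ and $Z$ are $P/F$ and $S/S_F$. The inclusions of their duals in $P^\vee,S^\vee$ induce a {\it specialization map} $\Gamma_{p'}\to\Gamma_p$.

\begin{cor}
\label{ctrans}
Let $g,h$ be b-transverse interior maps, with fibre product $W$ in $\Mangcin$. Then $W$ is a fibre product in $\Mangc$ if and only if $g,h$ are c-transverse and every specialization map is injective. In that case $C(W)=C(X)\times_{C(Z)}C(Y)$ in both $\cMangc$ and $\cMangcin$.

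If $g,h$ are c-transverse and some specialization map is not injective, there is no fibre product in $\cMangc$.
\end{cor}

In Example \ref{ex1} we have $\Gamma_{p'}=\Z/2\Z$ at $p'=(0,y_1,0)$ for $y_1>0$, while $\Gamma_p=0$ at the origin. The next corollary shows that allowing only test spaces with ordinary corners produces no new fibre products.

\begin{cor}
\label{ordinary}
Suppose $X,Y,Z$ have ordinary corners.
\begin{itemize}
\item[\bf(a)] Under the conditions of Theorem \ref{interior}, a fibre product exists in $\cMancin$ if and only if $Q_P$ is free at every point of $W$.
\item[\bf(b)] For clean smooth $g,h$, a fibre product exists in $\cManc$ if and only if every point of $E$ is regular with $Q_L$ free.
\end{itemize}
\end{cor}

\subsection{Stable and generic fibre products}

\begin{dfn}
A {\it deformation} of $g$ at $x$ is a germ of a smooth map $\tilde g:X\times\R^k\to Z$ at $(x,0)$, for some $k\geq0$, with $\tilde g(\,\cdot\,,0)=g$. It is interior if $g$ is. The fibre product of $g,h$ {\it exists stably} if, for each $(x,y)\in E$ and each deformation $\tilde g$ at $x$, the maps $\tilde g,h$ have a fibre product over some neighbourhood of $(x,0,y)$.
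\end{dfn}

The next theorem assumes neither transversality nor cleanness.

\begin{thm}
\label{stable}
{\bf(a)} The fibre product of interior maps $g,h$ exists stably in $\cMangcin$ if and only if the face $P$ is $\ell$-transverse at every $p\in E$. It then exists in $\Mangcin$, with dimension $\dim X+\dim Y-\dim Z$.

\noindent{\bf(b)} The fibre product of smooth maps $g,h$ exists stably in $\cMangc$ if and only if $g,h$ are $\ell$-transverse and every point of $E$ is regular.
\end{thm}

Example \ref{ex2} shows that b-transversality cannot always be achieved by perturbation. In contrast, we have:

\begin{thm}
\label{generic}
For each $Z\in\Mangc$ there are an open ball $B\subset\R^N$ about $0$ and an interior map $\Phi:B\times Z\to Z$, with $\Phi(0,z)=z$, having the following property. For any smooth $g,h$, the maps $g_t=\Phi(t,g(\,\cdot\,))$ and $h$ are $\ell$-transverse for almost every $t\in B$.
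\end{thm}

So for almost every $t$, Theorem \ref{main} decides whether $g_t,h$ have a fibre product in $\cMangc$. If $g,h$ are interior, then for almost every $t$ they do have one in $\Mangcin$.

\subsection{Maps which admit all fibre products}

We call $g$ {\it locally a projection} if each $x\in X$ has a neighbourhood diffeomorphic to an open set in some $Z\times X'$, so that $g$ becomes the projection to $Z$.

\begin{thm}
\label{all}
Let $g:X\to Z$ be a smooth map.
\begin{itemize}
\item[\bf(a)] If $g$ is interior, it has a fibre product in $\cMangcin$ with every interior $h$ if and only if it is a b-submersion.
\item[\bf(b)] The map $g$ has a fibre product in $\cMangc$ with every interior $h$ if and only if it is an interior b-submersion with $(\tilde M_xg)^\gp$ surjective for all $x\in X$.
\item[\bf(c)] The map $g$ has a fibre product in $\cMangc$ with every smooth $h$ if and only if it is locally a projection.
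\end{itemize}
In each case the fibre products have dimension $\dim X+\dim Y-\dim Z$.
\end{thm}

Part (b) replaces \cite[Cor.~4.30]{Joyc2}. For ordinary corners it describes the b-fibrations whose exponents are all $0$ or $1$. It is an analogue of weak semistability in the sense of Abramovich and Karu \cite{AbKa}. The three classes differ: $x\mapsto x^2$ on $[0,\infty)$ satisfies only (a), and $(x_1,x_2)\mapsto x_1x_2$ on $[0,\infty)^2$ satisfies only (a) and (b).

\section{Proofs of the results in \S\ref{s3}}
\label{s4}

\subsection{Two lemmas on the model spaces}

The first lemma is an inverse function theorem; compare \cite[Cor.~4.14]{Joyc2}.

\begin{lem}
\label{ift}
Let $\xi,\eta$ be smooth germs at $(o,0)\in X_P\times\R^m$ with values in $V_P,\R^m$. Suppose $\eta(o,0)=0$ and $\partial_v\eta(o,0)$ is invertible. Then $(u,v)\mapsto(\xi\cdot u,\eta)$ is a germ of a diffeomorphism.
\end{lem}

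\begin{proof}
Embed $X_P$ in $\R^N$ using nonzero generators of $P$, so that $o=0$. The action of $V_P$ extends linearly to $\R^N$. Extend $\xi,\eta$ smoothly, and consider the equations
\[
\zeta=\xi\bigl((-\zeta)\cdot u',v\bigr),\qquad v'=\eta\bigl((-\zeta)\cdot u',v\bigr)
\]
for $(\zeta,v)\in V_P\times\R^m$. At $u'=0$, $v'=v=0$, $\zeta=\xi(o,0)$, their Jacobian in $(\zeta,v)$ is block triangular, with diagonal blocks the identity and $\partial_v\eta$. So there is a locally unique solution, smooth in $(u',v')$. The map $(u',v')\mapsto((-\zeta)\cdot u',v)$ is interior. It is a right inverse by the equations, and a left inverse by uniqueness.
\end{proof}

The second lemma locates the obstruction in Example \ref{ex1}. Let $F$ be a toric monoid, and $\Lambda\subseteq F^\gp$ a saturated subgroup on which some positive element of $F^\vee$ vanishes. Write $\pi:F^\gp\to F^\gp/\Lambda$ for the projection, $Q$ for the saturation of $\pi(F)$, and $\iota:X_Q\to X_F$ for the map $u\mapsto u\circ\pi$. For a face $R$ of $Q$ put
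\[
F_R=F\cap\pi^{-1}(R),\qquad G_R=F^\gp/(F_R^\gp+\Lambda).
\]

\begin{lem}
\label{lift}
{\bf(a)} The monoid $Q$ is toric. The map $R\mapsto F_R$ is a bijection onto the faces $\rho^{-1}(0)$ of $F$ with $\rho\in F^\vee$ and $\rho|_\Lambda=0$. Also $\rank G_R=\rank Q-\rank R$.

\noindent{\bf(b)} The interior map $\iota$ is a closed topological embedding with $\iota(o)=o$. It embeds $X_R^\circ$ as a closed submanifold of $X_{F_R}^\circ$, and maps $X_Q^\circ$ onto $H=\{u\in X_F^\circ:(\log u)|_\Lambda=0\}$.

\noindent{\bf(c)} If $G_R$ is torsion-free, every smooth germ $\phi:T\to X_F$ with $\phi(T^\circ)\subseteq\iota(X_R^\circ)$ lifts smoothly through $\iota$. This always applies when $R=Q$.

\noindent{\bf(d)} If $G_R$ has torsion, there is a smooth arc starting at $o$, lying in the image of $\iota$, whose lift is not smooth.
\end{lem}

\begin{proof}
For (a), $Q$ is the set of lattice points in a rational cone. The given positive element descends to $Q$, so this cone is pointed, and $\pi(f)\ne0$ for $0\ne f\in F$. We have $Q^\gp=F^\gp/\Lambda$ and $Q^\vee=\{\rho\in F^\vee:\rho|_\Lambda=0\}$, and each face $R$ is the saturation of $\pi(F_R)$. The assertions follow. As $R^\gp$ is a summand of $Q^\gp$, we also see that the torsion subgroup of $G_R$ is $R^\gp/\pi(F_R^\gp)$.

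For (b), every $\lambda_q$ on $X_Q$ is a root of some $\lambda_f\circ\iota$. So $\iota$ is injective and proper. On $X_R^\circ$ it is an injective linear map in logarithmic coordinates.

For (c), the lift $\psi=\iota^{-1}\circ\phi$ is defined and continuous by (b), and $\lambda_q\circ\psi=0$ for $q\notin R$. Let $P'$ be the monoid of $T$ at the base point, and write $\lambda_f\circ\phi=e^{\chi_f}\lambda_{\mu(f)}$ for $f\in F_R$, with $\mu(f)\in P'$. Let $q\in R$. By hypothesis $q=\pi(f_1-f_2)$ with $f_1,f_2\in F_R$. Thus on $T^\circ$ we have
\begin{equation}
\lambda_q\circ\psi=e^{\chi_{f_1}-\chi_{f_2}}\lambda_\nu,\qquad\nu=\mu(f_1)-\mu(f_2)\in(P')^\gp.
\label{mono}
\end{equation}
Also $kq=\pi(f)$ for some $k\geq1$ and $f\in F_R$. So $\lambda_{k\nu-\mu(f)}$ extends to a positive continuous function at the vertex. Evaluating on all arcs $t^\rho$ gives $k\nu=\mu(f)$. Hence $\nu\in P'$ by saturation, and \eqref{mono} holds on $T$ by continuity. So $\psi$ is smooth.

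For (d), choose a homomorphism $\nu:R^\gp\to\Q$ which is integral on $\pi(F_R^\gp)$ but not on $R^\gp$. Adding a multiple of a positive element of $R^\vee$, we may suppose $\nu>0$ on $R\setminus\{0\}$. Then the arc $t^\nu$ in $X_R$ is not smooth, but $\iota(t^\nu)=t^{\nu\circ\pi}$ is a smooth arc in $X_{F_R}$.
\end{proof}

\subsection{A normal form for clean branches}

\begin{prop}
\label{normal}
Let $F$ be a face at $p\in E$.
\begin{itemize}
\item[\bf(a)] If $F$ is a branch, it is active.
\item[\bf(b)] If $F$ is active and $D_F$ is surjective, then $F$ is a clean branch.
\item[\bf(c)] If $F$ is a clean branch, there is a chart $X_F\times\R^m$ on $M_F$ at $p$, with the same strata as before, in which $E_F=H\times\R^{m_F}\times\{0\}$. Here $H$ is as in Lemma \ref{lift} for $\Lambda=\Lambda_F$, and $m_F=d_F-\rank Q_F$.
\end{itemize}
\end{prop}

\begin{proof}
In each part $F$ is balanced. By (F2), on $M_F$ we can write $a=(A\cdot(u\circ\alpha),A')$ and $b=(B\cdot(u\circ\beta),B')$. Put $\kappa=A-B$ and $\kappa'=A'-B'$. Then
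\begin{gather}
E_F=\bigl\{(u,v)\in M_F^\circ:(\log u)\circ\delta_F+\kappa=0,\ \kappa'=0\bigr\},
\label{eqE}\\
D_F(\xi,\eta)=\bigl(\xi\circ\delta_F+\partial_v\kappa(\eta),\,\partial_v\kappa'(\eta)\bigr).
\label{eqD}
\end{gather}
Condition (A2) says that $\kappa(p)$ vanishes on $\Ker\delta_F$.

For (a), let $(u_i,v_i)\in E_F$ tend to $p$. Then (A2) follows from \eqref{eqE} by continuity. The elements $\xi_i=-\log u_i$ of $V_F$ tend to $+\infty$ on each nonzero generator of $F$, while $\xi_i\circ\delta_F$ stays bounded. After a bounded correction we have $\xi_i\circ\delta_F=0$, and for large $i$ the values on the generators are still positive. As $\delta_F$ is integral, there is also an integral solution, which proves (A1).

Now let $F$ be active. Split $S_F^\gp=\Ker\delta_F\oplus J$, and set $r=(\kappa|_{\Ker\delta_F},\kappa')$. This maps to a Euclidean space, and $r(p)=0$. Let $k$ be the rank of $\partial_vr$ at $p$. The map $\xi\mapsto\xi\circ\delta_F$ has image the annihilator of $\Ker\delta_F$, and kernel of dimension $\rank Q_F$. So by \eqref{eqD},
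\[
d_F=\rank Q_F+m-k,
\]
and $D_F$ is surjective if and only if $\partial_vr$ is.

Choose a smooth germ $\xi:M_F\to V_F$ with $\xi\circ\delta_F=\kappa$ on $J$. Put $u'=\xi\cdot u$. Let $v'$ consist of $m-k$ of the old coordinates $v_i$ followed by $k$ components of $r$, chosen so that $\partial_vv'$ is invertible at $p$. By Lemma \ref{ift}, $(u',v')$ is a chart. In it \eqref{eqE} becomes `$u'\in H$ and $r=0$'. Hence
\[
E_F\subseteq\Sigma:=H\times\R^{m-k}\times\{0\},
\]
with equality if $D_F$ is surjective. The manifold $\Sigma$ has dimension $d_F$, and $p\in\overline\Sigma$ by (A1). This proves (b).

In (c), $E_F$ is closed in $\Sigma$, and open because the dimensions agree. It meets every neighbourhood of $p$. By Lemma \ref{lift}(b) and (F3), there are arbitrarily small neighbourhoods meeting $\Sigma$ in a connected set. So $E_F=\Sigma$ near $p$.
\end{proof}

For a clean branch $F$, the product of $\iota$ with the linear inclusion gives an interior germ
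\[
i_F:X_{Q_F}\times\R^{m_F}\longrightarrow M_F,
\]
which near $p$ is a homeomorphism onto $\overline{E_F}$. By Lemma \ref{lift}(c) with $R=Q_F$:
\begin{itemize}
\item[$(*)$] Every interior map into a small neighbourhood of $p$ in $M_F$, with image in $E$, lifts through $i_F$ to a unique interior map.
\end{itemize}

\subsection{Proofs of Theorems \ref{interior} and \ref{main}}
\label{s43}

\begin{proof}[Proof of Theorem \ref{interior}]
Assume (i). The closure $W$ of $E\cap M^\circ$ is the set of points at which $P$ is a branch. By $(*)$, the map $i_P$ is a fibre product over a neighbourhood of each such point, and we glue these as in \S\ref{s22}. The b-derivative of $i_P$ at $(o,0)$ is injective, maps into $\Ker D_P$, and has source of dimension $d_P$. This proves (ii) and the last sentence.

Assume (ii). The universal property for a point gives $j(W^\circ)=E\cap M^\circ$, so this set is a submanifold. If $P$ is a branch at $p$ then $p=j(w)$ for some $w$, as $j$ is closed. Near $p$ the submanifold has dimension $\dim{}^bT_wW=d_P$. So (i) holds.
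\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove a local statement. {\it If all faces at $p$ are clean, then $p$ is regular if and only if a fibre product exists in $\cMangc$ over some neighbourhood of $p$, and then $i_L$ is such a fibre product, with image $E$ near $p$.} The theorem follows by gluing, except for the formula for $C(W)$. That holds because $C$ is a right adjoint, by (F1).

We apply Lemma \ref{lift} to $L$ and $\Lambda_L$, writing $L_R$ for the face of $L$ corresponding to a face $R$ of $Q_L$. Put $\Sigma_R=i_L(X_R^\circ\times\R^{m_L})$. Near $p$ this is a closed submanifold of $M_{L_R}^\circ$, and
\begin{equation}
\Sigma_R\subseteq E_{L_R},\qquad p\in\overline{\Sigma_R},\qquad\dim\Sigma_R=d_L-\rank G_R.
\label{sigma}
\end{equation}
Here the inclusion holds because $E$ is closed. In particular each $L_R$ is a branch.

Suppose $p$ is regular, and let $F$ be a branch. By (R1), $F=L_R$ for some $R$. By (R2) and \eqref{sigma}, $\Sigma_R$ has dimension $d_F$, so it is open and closed in $E_F$. By Proposition \ref{normal}(c) and (F3), it equals $E_F$ near $p$. For faces which are not branches, $E_F$ is empty near $p$. Thus $i_L$ is a homeomorphism onto $E$ near $p$.

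Now take a smooth germ $\phi:T\to M$ with values in $E$ near $p$. By (F1) it maps $T^\circ$ into a single $\Sigma_R$. The group $G_R$ is torsion-free by (R2), so $\phi$ lifts smoothly by Lemma \ref{lift}(c). The lift is unique since $i_L$ is injective. Hence $i_L$ is a fibre product near $p$.

Conversely, let $j:W'\to M$ be a fibre product over a neighbourhood of $p$. The universal property for a point gives a unique $w\in W'$ over $p$. By (F1), the germ of $j$ at $w$ is interior into some $M_L$. Then $L$ is a branch, and by $(*)$ this germ factors smoothly through $i_L$. It follows that:
\begin{itemize}
\item[$(**)$] Every smooth germ $(T,\tau)\to(M,p)$ with values in $E$, where $T$ has ordinary corners, lifts smoothly through $i_L$.
\end{itemize}
Indeed, its lift to $W'$ must send $\tau$ to $w$.

Let $F$ be any branch, and choose a positive $\rho\in Q_F^\vee$. Apply $(**)$ to the germ at the origin of
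\[
[0,\infty)\times V_{Q_F}\times\R^{m_F}\longrightarrow M,\qquad(t,\xi,v)\longmapsto i_F(\xi\cdot t^\rho,v).
\]
For $t>0$ this is a submersion to $E_F$. So a nonempty open subset of $E_F$ lies in the image of $i_L$. Therefore $F=L_R$ for some $R$, which is (R1), and $d_F\leq\dim\Sigma_R$. The opposite inequality holds by \eqref{sigma}, so $\rank G_R=d_L-d_F$. Finally $G_R$ is torsion-free, as otherwise the arc of Lemma \ref{lift}(d) would contradict $(**)$. This proves (R2).
\end{proof}

\subsection{Proofs of Corollaries \ref{ctrans} and \ref{ordinary}}
\label{s44}

\begin{proof}[Proof of Corollary \ref{ctrans}]
The pair is clean, and \eqref{dim} holds for every balanced face. By \S\ref{s43}, $W$ is a fibre product in $\Mangc$ if and only if every $p\in E$ is regular with $L=P$. We translate this condition.

Let $F$ be a branch at $p$. For $p'\in E_F$ near $p$, the role of $\delta_P$ is played by the induced map
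\[
\bar\delta:S^\gp/S_F^\gp\longrightarrow P^\gp/F^\gp.
\]
For $L=P$, condition (R1) says that some positive element of $(P/F)^\vee$ annihilates the image of $\bar\delta$. The group in (R2) is the quotient of $\Coker\bar\delta$ by the image of the torsion subgroup of $\Coker\delta_P$. By \eqref{dim}, it has rank $d_P-d_F$ exactly when $\bar\delta$ is injective. So (R1) and the rank condition together are the condition of c-transversality at $p'$.

The face $\{0\}$ is a branch at every $p$, and for it we may take $p'=p$. Hence these conditions hold for all $p,F$ if and only if $g,h$ are c-transverse.

Suppose that they are. Then every balanced $F$ is active, since $\delta_F$ is a restriction of the injective map $\delta_P$, and (A1) restricts to faces. So every balanced face is a branch. In particular $P$ is a branch, and is the only candidate for $L$.

The group in (R2) is torsion-free exactly when the map between the torsion subgroups of $\Coker\delta_P$ and $\Coker\bar\delta$ is surjective. As $\delta_P,\bar\delta$ are injective, we have $\Gamma_p=\operatorname{Ext}^1(\Coker\delta_P,\Z)$ and $\Gamma_{p'}=\operatorname{Ext}^1(\Coker\bar\delta,\Z)$. These are the Pontryagin duals of the two torsion subgroups. So the condition is that $\Gamma_{p'}\to\Gamma_p$ be injective. This proves the equivalence and the last sentence.

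It remains to show that $C(W)$ is a fibre product in $\cMangc$. The set-theoretic fibre product of $C(g),C(h)$ consists of the pairs $(p,F)$ with $F$ balanced. These $F$ are the faces $L_R$, so $C(W)$ maps bijectively to this set. A smooth germ into $M_F$ with values in $E$ lifts smoothly to $W$, and the lift lies in the local corner $X_R\times\R^{m_L}$. So it lifts smoothly, and uniquely, to $C(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ordinary}]
The `if' parts hold because the subcategories are full. Conversely, let $W'$ be a fibre product with ordinary corners. The proof of necessity in Theorem \ref{main} used only test spaces with ordinary corners, so in (b) every point is regular. Thus in both cases there is a fibre product $W$ with g-corners, and a morphism $j:W'\to W$ through which every morphism from a manifold with corners lifts uniquely.

Take a chart $X_Q\times\R^l$ on $W$, and let $\rho_1,\ldots,\rho_k$ be the irreducible elements of $Q^\vee$, which generate it. The interior germ
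\[
\phi:[0,\infty)^k\times\R^l\longrightarrow W,\qquad\phi(t,v)=(t_1^{\rho_1}\cdots t_k^{\rho_k},v)
\]
has a lift $\psi$ to $W'$. Replacing $W'$ by a local corner, we may suppose that $\psi$ and $j$ are interior germs.

By uniqueness of lifts of points, $\psi$ is constant on the fibres of $\phi$ in the interior. So ${}^bT\psi$ vanishes on the constant subbundle $\Ker{}^bT\phi$, including at $0$ by continuity. Hence $\tilde M_0\psi$ factors through the surjection $\tilde M_0\phi:\N^k\to Q^\vee$. This gives a section $\theta$ of $\tilde M_{\psi(0)}j:\N^{k'}\to Q^\vee$.

Write $\theta(\rho_i)$ as a sum of basis vectors of $\N^{k'}$. As $\rho_i$ is irreducible, exactly one term has nonzero image in $Q^\vee$, and that image is $\rho_i$. This basis vector cannot occur in $\theta(\rho_{i'})$ for $i'\neq i$. So the $\theta(\rho_i)$ are linearly independent, and hence so are the $\rho_i$. Thus $Q^\vee$ and $Q$ are free.
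\end{proof}

\subsection{Proof of Theorem \ref{stable}}

The main step is to show that a single deformation detects a failure of transversality.

\begin{lem}
\label{test}
Let $F$ be active at $p=(x,y)$. There is a deformation $\tilde g$ of $g$ at $x$ with the following property. If $\tilde g,h$ have a fibre product in $\cMangc$ near $(x,0,y)$, then $D_F$ is surjective. When $g,h$ are interior and $F=P$, the same holds with $\cMangcin$ in place of $\cMangc$.
\end{lem}

\begin{proof}
The group $V=V_S\oplus\R^n$ acts on $X_S\times\R^n$, with $\R^n$ acting by translations. It acts on the corner $Z_{S_F}$ through the surjection $\operatorname{res}:V\to V_{S_F}\oplus\R^n$.

Use the notation of \eqref{eqE}. Take $\rho$ as in (A1). By (A2), there is $\xi\in V_F$ with $\xi\circ\delta_F=-\kappa(p)$. Define an interior arc in $M_F$ by $c(t)=(\xi\cdot t^{2\rho},0)$. Then
\[
\bigl(-\kappa(c(t))-\xi\circ\delta_F,\,-\kappa'(c(t))\bigr)
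\]
is a smooth function of $t^2$ vanishing at $0$. Lift it by a linear section of $\operatorname{res}$ to a smooth germ $\theta:\R\to V$. Since $\rho\circ\alpha=\rho\circ\beta$ on $S_F$, we obtain
\[
\theta(t)\cdot a(c(t))=b(c(t))\quad\text{for }t\geq0,\qquad\theta(0)=\theta'(0)=0.
\]
Define a deformation with parameters $(t_1,t_2,\zeta)\in\R\times\R\times V$ by
\[
\tilde g(x',t_1,t_2,\zeta)=\bigl(\theta(t_1)+t_2\zeta\bigr)\cdot g(x').
\]

Let $j:W'\to M\times\R\times\R\times V$ be a fibre product of $\tilde g,h$ near $(p,0,0,0)$. The germs
\[
\phi_1(t,t_2)=(c(t),t,t_2,0),\qquad\phi_2(t,\zeta)=(c(t),t,0,\zeta),\qquad t\geq0,
\]
both solve $\tilde g=h$, and are interior into $M_F\times\R\times\R\times V$. Their lifts $\psi_1,\psi_2$ to $W'$ satisfy $\psi_1(t,0)=\psi_2(t,0)$ by uniqueness. So by (F1) they are interior into the same local corner of $W'$ at $w=\psi_1(0,0)$. Replace $W'$ by this corner. Then $j$ is an interior germ into $M_F\times\R\times\R\times V$.

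The $(t_2,\zeta)$ component of $j$ has surjective b-derivative at $w$, as we see by composing with $\psi_1$ and $\psi_2$. So it also does at $w'=\psi_1(0,t_2)$, for small $t_2\neq0$. We have $j(w')=(p,0,t_2,0)$. Differentiating the equation $\tilde g=h$ there, and using $\theta'(0)=0$, we find that each $(\dot p,\dot t_1,\dot t_2,\dot\zeta)$ in the image of ${}^bT_{w'}j$ satisfies
\[
D_F(\dot p)+t_2\operatorname{res}(\dot\zeta)=0.
\]
Every $\dot\zeta\in V$ occurs, so $D_F$ is surjective.
\end{proof}

Stable existence now implies the $\ell$-transversality asserted in (a) and (b). In (b), the trivial deformation and the local statement in \S\ref{s43} then give regularity.

Conversely, let $\tilde g$ be any deformation with $k$ parameters. The pair $\tilde g,h$ at $(x,0,y)$ has the same $P,\alpha,\beta$ and the same values in (A2) as $g,h$ at $(x,y)$. So it has the same active faces. If $D_F$ is surjective, so is its counterpart for $\tilde g$, and $d_F$ increases by $k$. Thus the hypotheses in (a) or (b) hold for $\tilde g,h$ at $(x,0,y)$.

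In (b), we apply the local statement in \S\ref{s43}. In (a), we apply $(*)$ if $P$ is active. If it is not, the empty set is a fibre product near that point, by Proposition \ref{normal}(a). The last sentence of (a) follows from Theorem \ref{interior} and \eqref{dim}.\qed

\subsection{Proof of Theorem \ref{generic}}

We follow the classical parametric transversality argument \cite[Ch.~2]{GuPo}. First we construct $\Phi$ so that its b-derivative in the $B$ directions is everywhere surjective.

Let $d=\dim Z$. The space $Z$ is metrizable of covering dimension at most $d$, since its strata are countable unions of compact sets of dimension at most $d$. By Ostrand's theorem \cite{Ostr}, every open cover of such a space has a locally finite open refinement which is a union of $d+1$ families of pairwise disjoint sets. So we have a locally finite cover $\{U_i:i\in I_0\amalg\cdots\amalg I_d\}$ by relatively compact subsets of charts, with the $U_i$ for $i\in I_l$ disjoint. Choose a partition of unity $\chi_i$ with supports in the $U_i$, as in \cite[\S4.5.2]{Joyc2}.

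On each chart the group $V\cong\R^d$ of Lemma \ref{test} acts, and its generators trivialize ${}^bTZ$. For $t_l\in\R^d$ with $|t_l|<1$, put
\[
\Psi_l(t_l,z)=\bigl(\epsilon_i\chi_i(z)t_l\bigr)\cdot z\quad\text{if }z\in U_i,\ i\in I_l,
\]
and $\Psi_l(t_l,z)=z$ elsewhere. Here $\epsilon_i>0$ is small enough for the image to stay in the chart. Each $\Psi_l$ is interior. For $t=(t_0,\ldots,t_d)$, let $\Psi(t,\,\cdot\,)$ be the composition of the maps $\Psi_l(t_l,\,\cdot\,)$.

At $t=0$ this is the identity, and its b-derivative in $t$ is surjective. Surjectivity is an open condition, so it persists for $|t|<\epsilon(z)$, for some smooth $\epsilon:Z\to(0,1)$. Define $\Phi(t,z)=\Psi(\epsilon(z)t,z)$ for $t$ in the unit ball $B$.

Now put $\tilde g(x,t)=\Phi(t,g(x))$. All the maps $\tilde D_F$ for the pair $\tilde g,h$ are surjective. Apply Theorem \ref{interior} to the components of $C(\tilde g),C(h)$. It gives a fibre product $\check W\subseteq C(M)\times B$, whose b-tangent spaces are the $\Ker\tilde D_F$. By Proposition \ref{normal}, its points are the $(p,F,t)$ with $F$ active for $\tilde g,h$ at $(p,t)$. This is equivalent to $F$ being active for $g_t,h$ at $p$.

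By Sard's theorem, almost every $t$ is a regular value of $\check W\to B$ on every stratum of $\check W$. Take such a $t$, and let $F$ be active for $g_t,h$ at $p$. Then $\Ker\tilde D_F\to T_tB$ is surjective. Since $\tilde D_F$ is surjective, so is its restriction to the vectors with zero $T_tB$ component. This restriction is $D_F$ for $g_t,h$.\qed

\subsection{Proof of Theorem \ref{all}}

For interior $g$ and $x\in X$, write $K_X,K_Z$ for the cones spanned by the dual monoids at $x$ and $z=g(x)$, and put $\gamma={}^b\tilde N_xg$. The faces of $K_X$ are the corresponding cones at points $x'$ near $x$. If $K$ is the cone at $x'$, then the cone at $g(x')$ is the smallest face of $K_Z$ containing $\gamma(K)$. For $K=K_X$ this face is $K_Z$. The last assertion of the next lemma is \cite[Prop.~4.25(ii)]{Joyc2}.

\begin{lem}
\label{cones}
If $g$ is a b-fibration, then $\gamma$ maps each face of $K_X$ onto a face of $K_Z$, and $K_X$ onto $K_Z$. Moreover $g$ is c-transverse to every interior $h$.
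\end{lem}

\begin{proof}
By hypothesis, the image of each face $K$ has the same linear span as the smallest face $K'$ containing it. Each facet of $\gamma(K)$ is also the image of a face, so it has the same span as a facet of $K'$. Hence $\gamma(K)$ is defined by some of the facet inequalities of $K'$, and so equals $K'$.

It follows that $\gamma$ maps the interior of $K_X$ onto that of $K_Z$. The map $\tilde M_yh$ takes positive elements to positive elements, so (A1) holds for $P$. The maps $D_P$ and $\delta_P$ are respectively surjective and injective, as $g$ is a b-fibration.
\end{proof}

\noindent{\it Part\/} (a). Sufficiency follows from Theorem \ref{stable}(a). For necessity, consider the pair $g,g$ at $p=(x,x)$. The face $P$ is a branch, since $E$ contains the diagonal, and so it is active. Every deformation of $g$ is interior, and so has a fibre product with $g$. By Lemma \ref{test}, $D_P$ is surjective. Its image is that of ${}^bT_xg$, so $g$ is a b-submersion.
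\smallskip

\noindent{\it Part\/} (b). A map $g$ as described is a b-fibration, and $\Gamma_p=0$ for every interior $h$ and $p\in E$. So sufficiency follows from Lemma \ref{cones} and Corollary \ref{ctrans}.

Conversely, suppose $g$ has a fibre product in $\cMangc$ with every interior map. Fix $x$, and a chart $X_S\times\R^n$ at $z=g(x)$. For positive $\nu\in S^\vee$ and $k\geq1$, define an interior map
\[
h_{\nu,k}:[0,\epsilon)^2\longrightarrow Z,\qquad h_{\nu,k}(t_1,t_2)=\bigl((t_1t_2^k)^\nu,0\bigr).
\]

First, $g$ is interior near $x$. In the fibre product with $h_{\nu,1}$, the arcs $(x,t,0)$ and $(x,0,t)$ lift to arcs starting at the same point $w$. So $t_1,t_2$ have nonzero germs at $w$, and are both positive at points arbitrarily near $w$. Hence $g$ takes values in $Z^\circ$ at points arbitrarily near $x$, and is interior near $x$ by (F1).

The argument for (a) now shows that $g$ is a b-submersion. So the pair $g,g$ is clean, and $(x,x)$ is regular with $L=P$. As in \S\ref{s44}, the rank condition for $F=\{0\}$ says that $\delta_P$ is injective. This means that ${}^b\tilde N_xg$ is surjective. As $x$ was arbitrary, $g$ is a b-fibration.

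Let $\Gamma$ be the cokernel of $(\tilde M_xg)^\gp$, a finite group, and let $k$ be its order. The pair $g,h_{\nu,k}$ is c-transverse by Lemma \ref{cones}. Its specialization map from $p'=(x,t_1,0)$, $t_1>0$, to $p=(x,0,0)$ is the projection
\[
\Gamma=\Gamma/\langle k\nu\rangle\longrightarrow\Gamma/\langle\nu\rangle.
\]
By Corollary \ref{ctrans} this is injective, so $\nu=0$ in $\Gamma$. Positive elements generate $\Hom(S^\gp,\Z)$, so $\Gamma=0$.
\smallskip

\noindent{\it Part\/} (c). If $g$ is locally the projection $Z\times X'\to Z$, then open subsets of $Y\times X'$ give local fibre products, and we glue them.

Conversely, suppose $g$ has a fibre product with every smooth map. Then it is as in (b). Let $h$ be the inclusion of the point $z=g(x)$, so that $M=X$. The balanced faces $F$ are those with $\alpha^{-1}(F)=\{0\}$. They are all active, since $S_F=\{0\}$, and each $D_F$ is surjective, since $g$ is a b-submersion. By Theorem \ref{main} there is a largest balanced face. Dually, among the faces of $K_X$ whose image meets the interior of $K_Z$ there is a smallest one, $K_1$. By Lemma \ref{cones}, $\gamma(K_1)=K_Z$. Put $K_0=K_X\cap\Ker\gamma$.

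For $\nu$ in the interior of $K_Z$, the polyhedron $K_X\cap\gamma^{-1}(\nu)$ is nonempty and contains no line. So it is the sum of its recession cone $K_0$ and the convex hull of its vertices. Each vertex lies in the relative interior of a face $K$ of $K_X$, and $\gamma$ is injective on the span of $K$. Now $K\supseteq K_1$ and $\dim K\leq\dim K_Z\leq\dim K_1$, so $K=K_1$.

Thus $\gamma$ is injective on the span of $K_1$, and the interior of $K_X$ lies in $K_1+K_0$. Taking closures gives $K_X=K_1\oplus K_0$. Apply the surjectivity in (b) at a point $x'$ with cone $K_1$. It shows that $\gamma$ identifies the lattice of $K_1$ with that of $K_Z$. Hence the decomposition of $K_X$ holds on lattice points too.

Dualizing, $P\cong S\times P_0$ for a toric monoid $P_0$, with $\alpha$ the inclusion of $S$. By (F2), in the chart $X_S\times X_{P_0}\times\R^m$ we have
\[
g(u_1,u_0,v)=(A\cdot u_1,A').
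\]
Here $\partial_vA'$ is surjective, as $g$ is a b-submersion. Choose $m-n$ of the coordinates $v_i$, written $v''$, so that $\partial_v(A',v'')$ is invertible. By Lemma \ref{ift}, $(A\cdot u_1,u_0,A',v'')$ is a chart at $x$, and in it $g$ is a projection.

Finally, the dimension formula follows from \eqref{dim} with $F=P$ in (a) and (b), and from the local description $Y\times X'$ in (c).\qed

\begin{thebibliography}{99}

\bibitem{AbKa} D. Abramovich and K. Karu, {\it Weak semistable reduction in characteristic $0$}, Invent. Math. 139 (2000), 241--273.

\bibitem{CrLa} G. Cruttwell and M. Lanfranchi, {\it Pullbacks in tangent categories and tangent display maps}, arXiv:2502.20699.

\bibitem{FrJo} K. Francis-Staite and D. Joyce, {\it $C^\infty$-algebraic geometry with corners}, arXiv:1911.01088.

\bibitem{GuPo} V. Guillemin and A. Pollack, {\it Differential Topology}, Prentice-Hall, 1974.

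\bibitem{Jori} H. Joris, {\it Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. 39 (1982), 269--277.

\bibitem{Joyc1} D. Joyce, {\it On manifolds with corners}, arXiv:0910.3518.

\bibitem{Joyc2} D. Joyce, {\it A generalization of manifolds with corners}, Adv. Math. 299 (2016), 760--862. Numbering refers to arXiv:1501.00401.

\bibitem{KaSo} A. Kapota and J.P. Solomon, {\it Composing Lagrangian cobordisms without slowing down}, arXiv:2611.37343.

\bibitem{KMW} Y. Karshon, D. Miyamoto and J. Watts, {\it Diffeological submanifolds and their friends}, arXiv:2204.10381.

\bibitem{Kott} C. Kottke, {\it Blow-up in manifolds with generalized corners}, arXiv:1509.03874.

\bibitem{KoMe} C. Kottke and R.B. Melrose, {\it Generalized blow-up of corners and fiber products}, Trans. Amer. Math. Soc. 367 (2015), 651--705. arXiv:1107.3320.

\bibitem{KoRo} C. Kottke and F. Rochon, {\it Products of manifolds with fibered corners}, arXiv:2206.07262.

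\bibitem{Ostr} P.A. Ostrand, {\it Covering dimension in general spaces}, General Topology and Appl. 1 (1971), 209--221.

\end{thebibliography}

\end{document}
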